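# Wick nonlinearity and finite moments: a dichotomy for Navier–Stokes and a rigidity theorem for polynomial SPDEs

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

Replacing the products in a stochastic PDE by Wick products turns it into a triangular deterministic system. The solution lies in the Kondratiev space $(\mathcal S)_{-1}$, whose elements need not be random variables. The basic question is whether this space is an artifact of the estimates, or whether the equations really have no solutions with finite moments.

**Previous results.** Existence in spaces of generalized processes is known for:

- Burgers-type equations (Holden–Lindstrøm–Øksendal–Ubøe–Zhang; Benth–Deck–Potthoff; Kaligotla–Lototsky);
- Wick KPZ (Chan, 2000);
- the "unbiased" Navier–Stokes equations (Mikulevicius–Rozovskii, 2012);
- Wick-polynomial evolution equations (Levajković–Pilipović–Seleši–Žigić, 2018).

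These are upper bounds. The best converse for PDEs that I know is the "curse" of Kaligotla and Lototsky. It says that unforced Burgers with initial datum $\xi\phi(x)$ has no solution in $(\mathcal S)_{-\rho}(L^2_tH^2_x)$ for $\rho<1$. Its proof depends on the Hopf–Cole formula.

Complex blow-up results (Poláčik–Šverák; Li–Sinai; Fiedler–Stuke) give related obstructions in strong norms, provided the noise can reproduce the data that blow up. All attributions in this paper are from memory.

**What is new.** We prove two theorems, neither of which uses a solution formula.

1. For Navier–Stokes on the torus, in every dimension, two interacting random frequencies destroy all moments above the first, at every positive time. In dimension two this gives a necessary and sufficient condition. For nondegenerate noise, every nontrivial smooth linear observable is affected.
2. For a large class of scalar polynomial equations, of arbitrary order and type, a solution with finite moments must be Gaussian. This rules out even random Schwartz distributions with finite moments as solutions of Wick $\Phi^4_d$, KPP, Burgers/KPZ, Kuramoto–Sivashinsky, Cahn–Hilliard and KdV.

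### 1.1 Chaos series

Let $W$ be an isonormal Gaussian process over a real separable Hilbert space $\mathcal H$. Let $\mathcal E\subset\mathcal H$ be a dense space of test directions.

A *chaos series* is a formal sum of multiple Wiener integrals $u=\sum_n I_n(u_n)$. We identify the kernel $u_n$ with a homogeneous polynomial $u_n(h)$ of degree $n$ on $\mathcal E$. The $S$-transform is the formal power series $Su(h)=\sum_n u_n(h)$, and the Wick product is defined by
$$S(u\diamond v)=Su\cdot Sv.$$
We call $u$ *Gaussian* if $u_n=0$ for all $n\ge2$.

For scalar $u$ and a finite-dimensional subspace $E\subset\mathcal E$, put
$$a_n(E)=\sup\{|u_n(h)|:\ h\in E\otimes\mathbb C,\ |h|=1\}.$$
The variance of the $n$th chaos is $\sigma_n^2=n!\,\|u_n\|^2_{\mathcal H^{\otimes n}}\in[0,\infty]$. It satisfies $\sigma_n^2\ge n!\,a_n(E)^2$.

**Definition.**

- $u$ is *tame* if for every $E$ there are $C,\varepsilon>0$ with $a_n(E)\le Cn^{-\varepsilon n}$ for all $n\geq1$.
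- $u$ is *wild* if there are $E$ and $c>0$ with $a_n(E)\ge(c/\log n)^n$ for infinitely many $n$.

Every $Y\in L^r(\Omega)$ with $r>1$ is tame. Indeed, $SY(h)=\mathbb E[Ye^{W(h)-h\cdot h/2}]$ is bounded by $Ce^{C|h|^2}$ by Hölder's inequality, and Cauchy's estimates apply.

Every element of $(\mathcal S)_{-\rho}$ with $0\le\rho<1$ is also tame, when $\mathcal E$ is the associated nuclear test space. If $\tau_j$ are the weights, Cauchy–Schwarz and the multinomial formula give
$$|u_n(h)|^2\le\|u\|_{-\rho,-\ell}^2\,(n!)^{\rho-1}\Big(\sum_j\tau_j^\ell|h_j|^2\Big)^n .$$

Thus **a wild series belongs to no $L^r$ with $r>1$ and to no $(\mathcal S)_{-\rho}$ with $\rho<1$.** Moreover, $\sigma_n^2\ge n!\,(c/\log n)^{2n}$ for infinitely many $n$.

### 1.2 Navier–Stokes

Fix $d\ge2$, $\nu>0$ and $T>0$. On $[0,T]\times\mathbb T^d$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, consider
$$\partial_tu+(u\diamond\nabla)u+\nabla\pi=\nu\Delta u+f,\qquad \operatorname{div}u=0,\qquad u(0)=u^0. \tag{1}$$
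Initial data and forces are real, divergence-free and of spatial mean zero.

The data are Gaussian: $S(u^0,f)(h)=\bar D+\Gamma h$, where $\Gamma$ is linear and the pairs $\bar D$ and $\Gamma h$ are smooth. We assume that the deterministic problem with the mean data $\bar D$ has a smooth solution on $[0,T]$. This is automatic if $d=2$ or $\bar D=0$. Equation (1) then has a unique chaos solution (see §4).

A *wave of frequency* $k\in\mathbb Z^d\setminus\{0\}$ is a real field $e\cos(k\cdot x+\vartheta)$ with $e\perp k$. We call $k$ *excited* if at least one of the following holds:

- $(\varphi,0)\in\Gamma\mathcal E$ for every wave $\varphi$ of frequency $k$;
- $(0,b(t)\varphi)\in\Gamma\mathcal E$ for every such wave and every $b\in C_c^\infty(0,T)$.

The noise is *full* if $(0,g)\in\Gamma\mathcal E$ for every smooth force $g$ that vanishes near $t=0$.

The *standard model* is
$$u^0=\sum\alpha_k\,\xi_{kj}\,\varphi_{kj},\qquad f=\sum\beta_k\,\dot B_{kj}(t)\,\varphi_{kj}.$$
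Here $(\varphi_{kj})_j$ is an orthonormal basis for the span of the waves of frequency $\pm k$. The standard normals $\xi_{kj}$ and Brownian motions $B_{kj}$ are independent, and $\alpha_k,\beta_k$ are polynomially bounded. Test directions are rapidly decreasing in $k$ and Schwartz in $t$.

In this model the excited set is $K=\{k:(\alpha_k,\beta_k)\ne0\}$. The noise is full if $|\beta_k|\ge c|k|^{-C}$, which includes space-time white noise.

**Theorem 1.**

**(a)** *Suppose $\bar D=0$ and two nonparallel frequencies $p,q$ with $|p|<|q|$ are excited. Then for some $k\in p+\mathbb Zq$ with $|k|<|q|$, a component of the Fourier coefficient $\hat u(T,k)$ is wild.*

*If instead $\bar D=sD$ with $D$ arbitrary, that component fails to be tame for almost every $s$ in any interval containing $0$ on which the deterministic solution is smooth up to time $T$.*

**(b)** *In the standard model with $d=2$, all Fourier coefficients of $u(T)$ are tame if and only if $K$ lies on a line through $0$ or on a circle centered at $0$. In that case $u$ is the Gaussian solution of the linear Stokes equation.*

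**(c)** *If the noise is full, then for every $\bar D$ as above and every nonzero smooth divergence-free $\psi$ of mean zero, $\int u(T)\cdot\psi\,dx$ is wild.*

These statements hold however small the noise and however large the viscosity. We always have $a_n(E)\le C^n$, so the growth rate is sharp up to the logarithm. Adding independent Wick-multiplicative noise cannot remove wildness, because its test directions can be set to zero.

### 1.3 Scalar equations

Let $m\ge2$, and consider
$$\mathcal A(u^{\diamond m})=\mathcal R^\diamond(u)\quad\text{on }O. \tag{2}$$
Here $\mathcal R$ is **any** polynomial of degree at most $m-1$ in $u$ and finitely many of its space and time derivatives. Its coefficients are Gaussian chaos series with values in $C(O)$. White noise qualifies, since its kernel is the test function itself. The noise is *additive* if only the free term of $\mathcal R$ is random.

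We treat two cases.

- **(R)** $O$ is any open subset of $\mathbb R^N$ or of $\mathbb R\times\mathbb T^d$, and $\mathcal A$ is the identity.
- **(C)** $O=(0,T)\times\mathbb T^d$, and $\mathcal A=\Delta$, or $d=1$ and $\mathcal A=\partial_x$. The spatial mean of $u$ is Gaussian, as it is for conservation laws with Gaussian data.

Let $u$ be a chaos series with values in $C^\infty(O)$ that solves (2). Call $h\in\mathcal E$ a *Gevrey direction* if on each compact subset of $O$ there are $C,s\ge1$ with
$$|\partial^\beta u_n(h)|\le C^{n+|\beta|+1}(|\beta|!)^s\quad\text{for all }n,\beta. \tag{G}$$
This is a regularity property of small perturbations of the deterministic equation. We verify it for the examples in §6.

**Theorem 2.** *For every Gevrey direction $h$, one of the following holds.*

1. *$u_n(h)=0$ for all $n\ge2$.*
2. *There are $\psi\in C_c^\infty(O)$ and $c>0$ with $|\langle u_n(h),\psi\rangle|\ge c^n$ for infinitely many $n$.*

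*For additive noise, the first alternative also forces $u_1(h)=0$ in case (R), and $\nabla_xu_1(h)=0$ in case (C).*

*In particular, if all test directions are Gevrey and every $\langle u,\psi\rangle$ is tame, then $u$ is Gaussian.*

**Corollary 3.** *Consider any of the following equations on the torus, with Gaussian data.*

- *Reaction–diffusion, including KPP and $\Phi^4_d$: $u_t=\Delta u+P^\diamond(u)+f$, with $\deg P\ge2$.*
- *Burgers: $u_t+u\diamond u_x=u_{xx}+f$.*
- *Kuramoto–Sivashinsky: $u_t+u\diamond u_x=-u_{xx}-u_{xxxx}+f$.*
- *Cahn–Hilliard: $u_t=\Delta(u^{\diamond3}-u-\Delta u)+f$.*
- *KdV: $u_t+u\diamond u_x+u_{xxx}=f$.*

*Suppose that for one direction $h$ we have $S(u^0,f)(zh)=(\bar u^0+z\varphi,\ \bar f+zg)$ with $(\varphi,g)\neq0$. Assume that $\bar f,g$ are real-analytic on $\mathbb R\times\mathbb T^d$ and that $\bar u^0,\varphi$ are smooth (analytic for KdV). In the last four equations, assume that $\varphi$ and $g$ have spatial mean zero.*

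*Then for every small $T>0$ there is $\psi\in C_c^\infty((0,T)\times\mathbb T^d)$ such that $\langle u,\psi\rangle$ is wild, with $\sigma_n^2\ge c^nn!$ for infinitely many $n$.*

*The same conclusion holds for the random-viscosity model of Kaligotla and Lototsky,*
$$u_t+u\diamond u_x=\big((\mu_0+\dot W)\diamond u_x\big)_x,\qquad \mu_0>0,$$
*with any smooth, nonconstant, deterministic initial datum.*

Taking $g=e^{-t^2}\cos(k\cdot x)$ covers space-time white noise, and white-in-time forcing of a single mode. It also covers $f=\partial_x\dot W$, which gives the slope of Wick KPZ. Taking $g=0$ covers $u^0=\xi\varphi$.

## 2. Instability forces wildness

The mechanism behind Theorem 1 is as follows. At real arguments, the $S$-transform is the deterministic solution map, so the energy inequality bounds it polynomially. An entire function of moderate growth with such a bound cannot have exponentially large real derivatives. Hydrodynamic instability produces exactly such derivatives.

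**Proposition 4.** *Let $E$ be finite-dimensional and $h_0,h_1,h_2\in E$. Let $F$ be real-analytic on a connected open set $\mathcal O\subset E$ that contains $0$ and the plane $h_0+\mathbb Rh_1+\mathbb Rh_2$. Suppose that $F$ is polynomially bounded, and that for some $c>0$,*
$$|\partial_{h_2}F(h_0+Ah_1)|\ge e^{cA}$$
*along a sequence $A\to+\infty$. Then the Taylor series of $F$ at $0$ is wild.*

*Proof.* Suppose not. Then for every $\delta>0$,
$$a_n(E)\le C_\delta\big(\delta/\log(n+2)\big)^n\quad\text{for all } n.$$
The series therefore defines an entire function. It agrees with $F$ on $\mathcal O$ by the identity theorem, and we also call it $F$.

Let $h$ be complex with $|h|\le R$, where $R$ is large. The terms with $\log(n+2)\ge2\delta R$ are at most $C_\delta2^{-n}$. There are at most $e^{2\delta R}$ other terms, each at most $C_\delta(2\delta R)^{e^{2\delta R}}$. Hence
$$|F(h)|\le\exp(e^{3\delta R}).$$

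Put
$$g(\zeta)=F(h_0+Ah_1+\zeta h_2),\qquad R=|h_0|+A|h_1|+|h_2|,\qquad L=e^{3\delta R}.$$
For some $b=C(1+A)^C\ge1$, we have $|g|\le b$ on $[-1,1]$ and $|g|\le be^L$ on the unit disc.

In the upper half-disc, the harmonic measure of the semicircle is
$$\frac2\pi\arg\frac{1+\zeta}{1-\zeta}\le2|\zeta|,$$
and the lower half-disc is symmetric. The two-constants theorem gives $|g(\zeta)|\le be^{2L|\zeta|}$. Cauchy's estimate at radius $1/(2L)$ now gives
$$|g'(0)|\le2ebL\le C_\delta'(1+A)^Ce^{3\delta|h_1|A}.$$
For small $\delta$ this contradicts the hypothesis. ∎

## 3. Instability of a shear wave

The instability of sinusoidal shear goes back to Meshalkin and Sinai. Oblique classes were studied by Dullin, Latushkin, Marangell, Vasudevan and Worthington, among others. We need all pairs $p,q$, time-dependent amplitudes and a prescribed perturbation, so we give a full proof.

### 3.1 The linearized equation

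Fix nonparallel $p,q$ with $|p|<|q|$. Let $\perp$ denote rotation by $\pi/2$ in their plane.

Call a field *planar* if it takes values in this plane and has Fourier support in $\mathbb Zp+\mathbb Zq$. For planar data, Navier–Stokes reduces to the equation on a flat two-dimensional torus. It therefore has a global smooth solution for real smooth planar data.

Set
$$\varphi=-\frac{2q^\perp}{q^\perp\cdot p}\sin(q\cdot x).$$
The shear $\kappa(t)\varphi$ solves Navier–Stokes with force $(\kappa'+\nu|q|^2\kappa)\varphi$. The vorticity of a planar linear perturbation satisfies
$$\partial_t\omega+\kappa\,\varphi\cdot\nabla\big(\omega+|q|^2\Delta^{-1}\omega\big)=\nu\Delta\omega .$$
Write
$$k_n=p+nq,\qquad \omega=\sum_n w_ne^{ik_n\cdot x},\qquad \rho_n=1-\frac{|q|^2}{|k_n|^2},\qquad v_n=\rho_nw_n.$$
Then $\dot w_n=\kappa(v_{n-1}-v_{n+1})-\nu|k_n|^2w_n$.

We have $\rho_0<0$ and $\rho_n\to1$ as $|n|\to\infty$. The line $p+\mathbb Rq$ meets the closed disc of radius $|q|$ in a chord shorter than $2|q|$. So $\{n:\rho_n\le0\}$ consists of at most two consecutive integers. After replacing $q$ by $-q$ if necessary, it is contained in $\{0,1\}$.

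Let $\mathbb I=\{n\le0\}$ if $\rho_1=0$, and $\mathbb I=\mathbb Z$ otherwise. Sequences on $\mathbb I$ are extended by zero, and $e_0$ denotes the unit vector at $n=0$. On $\ell^2(\mathbb I)$ we obtain the closed system
$$\dot v=\kappa(t)Mv-\Lambda v, \tag{3}$$
where
$$M=\rho J,\qquad (Jv)_n=v_{n-1}-v_{n+1},\qquad \Lambda=\operatorname{diag}(\nu|k_n|^2).$$

The operator $J$ is skew-adjoint and $M-J$ is compact. Also, $M$ is skew for the indefinite Hermitian form
$$Q(v)=\sum_{n\in\mathbb I}|v_n|^2/\rho_n,$$
which is the classical energy–enstrophy form. Since $|\rho_n|$ is bounded above and below on $\mathbb I$,
$$Q(v)\le0\quad\Longrightarrow\quad\sum_{\rho_n<0}|v_n|^2\ge c\|v\|^2. \tag{4}$$

### 3.2 The inviscid operator

**Lemma 5.** *$M$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda>0$. There is a bounded linear functional $\ell$ with $\ell\circ M=\lambda\ell$ and $\ell(e_0)\ne0$.*

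*Proof.* **Step 1: an eigenvector exists.** This step is a case of Pontryagin's theorem.

In finite dimensions, consider an operator that is skew for a Hermitian form $Q$ taking a negative value. It has an eigenvector with $Q\le0$. Indeed, if some eigenvector has $Q>0$, then its $Q$-orthogonal complement is invariant and still contains a negative vector, so we can induct on the dimension.

Apply this to the finite sections of $M$ on $\mathbb I\cap[-N,N]$, and normalize the eigenvectors in $\ell^2$. The eigenvalues are bounded. By (4), a weak subsequential limit $v$ is nonzero. It satisfies $Mv=\lambda v$ for some $\lambda$.

**Step 2: $\lambda\notin i\mathbb R$.** If $\lambda=0$, then $v_{n-1}=v_{n+1}$ for all $n\in\mathbb I$. Since $v\in\ell^2$, this gives $v=0$.

Now suppose $\lambda=2ic$ with $c$ real and nonzero. Define $w_n=(v_{n-1}-v_{n+1})/\lambda$ for $n\in\mathbb Z$. Then $v_n=\rho_nw_n$ on all of $\mathbb Z$. Write $|k_n|^2/|q|^2=\alpha^2+(n+\beta)^2$ with $\alpha>0$ and $\beta\in\mathbb R$, and put
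$$\Phi(y)=\sum_n\frac{w_n\,e^{i(n+\beta)y}}{\alpha^2+(n+\beta)^2}\in H^2_{\rm loc}(\mathbb R),\qquad s(y)=\sin y-c.$$
The recurrence becomes Rayleigh's equation
$$s\,(\Phi''-\alpha^2\Phi)=s''\Phi.$$

At a zero $y_0$ of $s$ we have $s''(y_0)=-c\neq0$. Since $\Phi''\in L^2_{\rm loc}$ and $\Phi\in C^1$, it follows that $\Phi(y_0)=0$. Hence
$$G=\operatorname{Re}(\bar\Phi\Phi')-\frac{s'}s|\Phi|^2$$
extends continuously across the zeros of $s$. It is $2\pi$-periodic, and away from those zeros
$$G'=\Big|\Phi'-\frac{s'}s\Phi\Big|^2+\alpha^2|\Phi|^2.$$
A periodic nondecreasing function is constant. So $\Phi=0$ and $v=0$, a contradiction.

**Step 3: $v_0\ne0$.** Suppose $v_0=0$. Then
$$\lambda\sum_{n<0}|v_n|^2/\rho_n=\sum_{n<0}\bar v_n(v_{n-1}-v_{n+1})\in i\mathbb R.$$
Since $\rho_n>0$ for $n<0$ and $\lambda\notin i\mathbb R$, we get $v_n=0$ for $n\le0$. The recurrence then gives $v=0$, a contradiction.

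**Step 4: the functional.** The sequence $(-1)^nv_n$ is an eigenvector for $-\lambda$. So we may assume $\operatorname{Re}\lambda>0$. Let $y$ be the eigenvector for $-\lambda$ just obtained, so that $y_0\ne0$. By antisymmetry of $J$, the functional $\ell(x)=\sum_n x_ny_n/\rho_n$ has the required properties. ∎

### 3.3 Adding viscosity

**Lemma 6.** *There are $\kappa_*,\gamma,\eta,c>0$ with the following property. Suppose that $\kappa\ge\kappa_*$ on $[t_0,T]$, and that $v$ is a solution of (3), rapidly decreasing in $n$, with $\|v(t_0)-e_0\|\le\eta$. Then*
$$Q(v(T))\le0,\qquad \|v(T)\|\ge c\exp\Big(\gamma\int_{t_0}^T\kappa\,dt\Big).$$

*Proof.* By the analytic Fredholm theorem, the spectrum of $M$ in the open right half-plane consists of isolated eigenvalues of finite multiplicity. Choose $\gamma\in(0,\operatorname{Re}\lambda)$ such that no point of the spectrum has real part $\gamma$.

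Let $\Pi$ be the finite-rank Riesz projection for the spectrum with real part greater than $\gamma$. Put $\Pi'=1-\Pi$ and $B=M-\gamma$. The functional $\ell$ vanishes on the range of $\Pi'$, because $M-\lambda$ is invertible there. Hence $\Pi e_0\neq0$.

For $R\ge1$ define
$$P_0=2\gamma\int_0^\infty\Big[R\,(e^{-\tau B}\Pi)^*e^{-\tau B}\Pi-(e^{\tau B}\Pi')^*e^{\tau B}\Pi'\Big]d\tau .$$
The integral converges in norm. Differentiating the two terms of the integrand in $\tau$ gives
$$B^*P_0+P_0B=2\gamma\,(R\,\Pi^*\Pi+\Pi'^*\Pi')\ge\gamma .$$
Fix $R$ so large that $\langle P_0e_0,e_0\rangle>0$.

Modulo compact operators, $e^{\tau B}\Pi'$ equals $e^{-\gamma\tau}e^{\tau J}$, and $e^{\tau J}$ is unitary. So $P_0+1$ is compact. Approximate it in norm by a self-adjoint matrix $H$ with finitely many nonzero entries. For a close enough approximation, $P=H-1$ satisfies
$$B^*P+PB\ge\gamma/2,\qquad\langle Pe_0,e_0\rangle>0.$$

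The operator $H\Lambda$ is bounded, and $\Lambda\ge0$. Along solutions of (3) we therefore have
$$\frac d{dt}\langle Pv,v\rangle\ge2\gamma\kappa\langle Pv,v\rangle+\Big(\frac{\gamma\kappa}2-2\|H\Lambda\|\Big)\|v\|^2 .$$
Choose $\kappa_*$ so that the last term is nonnegative. Also, since $(|k_n|^2-|q|^2)/\rho_n=|k_n|^2>0$,
$$\frac d{dt}Q(v)=-2\nu\sum_n\frac{|k_n|^2|v_n|^2}{\rho_n}\le-2\nu|q|^2Q(v).$$

For small $\eta$, we have $\langle Pv,v\rangle\ge\frac12\langle Pe_0,e_0\rangle$ and $Q(v)<0$ at time $t_0$. Integrating the two differential inequalities proves the lemma. ∎

We also need a short-time estimate. Add a source $b(t)e_0$ to (3), on an interval of length $\delta\le1$ over which $\int|\kappa|\le1$. Suppose that either

- $v$ starts at $e_0$ and $b=0$, or
- $v$ starts at $0$, with $b\ge0$ and $\int b=1$.

The semigroup $e^{-t\Lambda}$ is contractive and has $e_0$ as an eigenvector. By Duhamel's formula and Gronwall's inequality, at the end of the interval
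$$\|v-e_0\|\le C\Big(\delta+\int|\kappa|\Big). \tag{5}$$

## 4. Proof of Theorem 1

### The chaos solution

Fix $\sigma>d/2+1$, and let $\mathbb P$ be the Leray projection. On divergence-free fields of mean zero, consider
$$\Xi(U)=\big(U(0),\ \partial_tU-\nu\Delta U+\mathbb P(U\cdot\nabla U)\big).$$
This is a continuous quadratic map from $L^2_tH^{\sigma+1}\cap H^1_tH^{\sigma-1}$ to $H^\sigma\times L^2_tH^{\sigma-1}$.

Its derivative is everywhere invertible, by linear parabolic theory. It is injective, by uniqueness of strong solutions. So $\Xi^{-1}$ is real-analytic on an open set. It maps smooth data to smooth solutions.

Equation (1) says that $\Xi(Su(h))=\bar D+\Gamma h$ as formal power series. This determines the $u_n$ recursively. Consequently, **$Su$ is the Taylor series at $h=0$ of the deterministic solution**
$$U(h)=\Xi^{-1}(\bar D+\Gamma h).$$

On a finite-dimensional $E$, the energy inequality gives
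$$\|U(h)(T)\|_{L^2}\le C(1+|h|) \tag{6}$$
for all real $h$ at which $U(h)$ is defined.

### Exponential sensitivity

Assume that $\bar D=0$ and that $p,q$ are excited. Let $L$ be a finite list of $L^2$-continuous linear observables of the velocity at time $T$. Suppose that, for perturbations in the class $p+\mathbb Zq$,
$$|L|\ge c\|v\|\quad\text{whenever }Q(v)\le0. \tag{7}$$

**Claim.** *There are $h_1,h_2\in\mathcal E$ producing planar data, and a component $F$ of $L\circ U$, such that $|\partial_{h_2}F(Ah_1)|\ge e^{cA}$ along a sequence $A\to\infty$.*

*Proof.* We choose $h_1$ so that $U(Ah_1)=A\theta(t)\varphi$. Fix $t_1\in(T/2,T)$.

- If $q$ is excited through the initial datum, take $\theta=e^{-\nu|q|^2t}$.
- If $q$ is excited through the force, take a smooth $\theta$ that vanishes on $[0,t_1]$, increases strictly just after $t_1$, is positive on $(t_1,T]$, and equals $e^{-\nu|q|^2t}$ near $T$. Then $\theta'+\nu|q|^2\theta\in C_c^\infty(0,T)$.

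The complex perturbation $p^\perp e^{ip\cdot x}$ is a linear combination of two real waves. So it suffices to find a fixed initial datum or force with this spatial form whose linear response has $|L|\geq e^{cA}$ along a sequence. We then pass to a subsequence, one real wave and one component, and decrease $c$. In what follows, $\kappa=A\theta$.

*Case 1: $p$ is excited through the initial datum.* Normalize $v(0)=e_0$. If $\theta=e^{-\nu|q|^2t}$, then Lemma 6 applies with $t_0=0$ for large $A$.

Otherwise $v(t_1)=e^{-\nu|p|^2t_1}e_0$. Let $t_A$ be the first time at which $A\theta=\kappa_*$. Then $t_A\downarrow t_1$, and $A\theta\ge\kappa_*$ on $[t_A,T]$ for large $A$. By (5), $v(t_A)\to e^{-\nu|p|^2t_1}e_0$. So Lemma 6 applies from time $t_A$, after division by this fixed factor.

In both situations, (7) gives $|L|\ge e^{cA}$ for large $A$.

*Case 2: $p$ is excited through the force.* Fix $t_1<t_2<t_3<T$. Let $\mathcal B$ be the Fréchet space of real smooth functions supported in $[t_2,t_3]$. For $b\in\mathcal B$, let $R_Ab$ be the value of $L$ on the linear response to the source $be_0$.

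Fix a small $\delta>0$. Let $b_A\ge0$ be a rescaled bump of integral one, supported in $[t_2,t_2+\delta/A]$. By (5), Lemma 6 and (7), there is $c>0$ such that $|R_Ab_A|\ge e^{2cA}$ for large $A$.

On the other hand, $\|b_A\|_{C^j}\le C_jA^{j+1}$. So the continuous linear maps $e^{-cA}R_A$, $A\in\mathbb N$, are not equicontinuous on $\mathcal B$. The Banach–Steinhaus theorem gives a single $b\in\mathcal B$ with
$$\limsup_{A\to\infty}e^{-cA}|R_Ab|=\infty.$$
This proves the claim. ∎

### Part (a)

Let $L$ list the Fourier coefficients at those $k_n$ with $|k_n|<|q|$. Each has modulus $|w_n|/|k_n|$, so (7) follows from (4).

All real $h\in E=\operatorname{span}(h_1,h_2)$ give planar data, so $F$ is real-analytic on $E$. The claim, (6) and Proposition 4 with $h_0=0$ prove wildness.

Now take mean data $sD$. We may assume that $s$ ranges over a compact interval $I\ni0$ of the stated kind. The function $F(s,h)$ extends to a bounded holomorphic function on $V\times\{|h|<\delta\}$, where $V$ is a convex complex neighborhood of $I$. Its homogeneous parts therefore satisfy $|F_n(s,h)|\le C^n$ for $s\in V$, $|h|=1$ and $n\ge1$.

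Every $s$ at which the series is tame lies in one of the compact sets
$$Z_j=\{s\in I:\ a_n(E;s)\le jn^{-n/j}\text{ for all }n\ge1\},$$
and none of these contains $0$.

Suppose some $Z_j$ has positive length. Then it has positive harmonic measure $\varpi$ in $V\setminus Z_j$, seen from $0$. The two-constants theorem, applied to each $F_n(\cdot,h)$, gives
$$a_n(E;0)\le C^n\big(jn^{-n/j}\big)^{\varpi}.$$
This contradicts the lower bound just proved at $s=0$. So every $Z_j$ is null.

### Part (b)

Suppose $K$ lies on a line through $0$ or on a circle centered at $0$. Then the Stokes solution with data $\Gamma h$ is either a shear flow or has vorticity proportional to its stream function. Its nonlinear term is a gradient. So it equals $U(h)$, which is therefore linear in $h$, and $u$ is the Gaussian Stokes solution.

Otherwise $K$ contains two vectors of different lengths. If they are parallel, choose a third vector of $K$ off their line. Its length differs from at least one of theirs. In either case $K$ contains nonparallel vectors of different lengths, and (a) applies.

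### Part (c)

**Choice of frequencies.** Choose $p\neq0$ with $\hat\psi(-p)\ne0$. The vector $\hat\psi(-p)$ is orthogonal to $p$, and the orthogonal complement of $p$ is spanned by integer vectors. So there is an integer vector $q_0\perp p$ with $q_0\cdot\hat\psi(-p)\neq0$.

Take $q=Nq_0$ with $N$ large. Then $\rho_n>0$ for all $n\ne0$. If $y_n$ denotes the velocity coefficient of the perturbation at $k_n$, then
$$Q(v)=\sum_n\big(|p|^2+(n^2-1)|q|^2\big)|y_n|^2 .$$
Thus $Q(v)\le0$ implies $|y_n|\le|q||y_0|$. Since $y_0$ is a multiple of $q_0$,
$$\Big|\sum_n y_n\cdot\hat\psi(-k_n)\Big|\ge|y_0|\left(\frac{|q_0\cdot\hat\psi(-p)|}{|q_0|}-|q|\sum_{n\ne0}|\hat\psi(-k_n)|\right).$$
Because $\psi$ is smooth and $|k_n|\ge|n||q|$, the bracket is positive for large $N$. Together with (4), this proves (7) for $L=\int U(T)\cdot\psi\,dx$.

**Removing the mean flow.** Let $\bar U$ be the solution with data $\bar D$, and let $\bar f$ be its force. Take a smooth $\chi(t)$ equal to $0$ near $0$ and to $1$ on $[T/2,T]$.

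For $0\le s\le1$, the field $(1-s\chi)\bar U$ solves Navier–Stokes with the original initial datum and a force $\bar f+sg'+s^2g''$. Here $g',g''$ are smooth and vanish near $t=0$. By fullness, they come from directions $h',h''\in\mathcal E$. Put $h_0=h'+h''$.

Then $U$ is defined along the path $sh'+s^2h''$ from $0$ to $h_0$, and $U(h_0)=0$ on $[T/2,T]$.

**Conclusion.** Take $h_1,h_2$ from the claim, with both acting through forces. These forces are supported after time $T/2$. So every solution with parameter in $h_0+\mathbb Rh_1+\mathbb Rh_2$ is smooth up to $T/2$, vanishes at that time, and is planar afterwards. The sensitivity estimate of the claim therefore holds at $h_0+Ah_1$.

Let $E=\operatorname{span}(h',h'',h_1,h_2)$, and let $\mathcal O$ be the component of $0$ in the domain of $U|_E$. It contains the path, and hence the plane. Proposition 4 and (6) finish the proof. ∎

## 5. Proof of Theorem 2

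The argument is in the spirit of Clunie's lemma and Wiman–Valiron theory for complex ODEs. The main point is to show that derivatives in the physical variables cost almost nothing compared with growth in the noise parameter.

Put $U_n=u_n(h)$ and $U(z)=\sum_n U_nz^n$. As formal power series,
$$\mathcal A(U^m)=\mathcal R(z;U), \tag{8}$$
where the coefficients of $\mathcal R$ are affine in $z$.

Assume that the second alternative fails, so that $|\langle U_n,\psi\rangle|^{1/n}\to0$ for every test function $\psi$. Let $X\subset O$ be a closed box. In case (C), take $X=[t_1,t_2]\times\mathbb T^d$.

**Step 1: $U$ is entire with values in $C(X)$.** Choose a real $\chi\in C_c^\infty(O)$ equal to $1$ on $X$. For each $R>0$, Banach–Steinhaus gives $j$ and $C_R$ with
$$|\langle U_n,\psi\rangle|\le C_RR^{-n}\|\psi\|_{C^j}$$
for all $\psi$ supported in $\operatorname{supp}\chi$. Taking $\psi=\chi^2\overline{U_n}$ and using (G), we get
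$$\|\chi U_n\|_{L^2}^2\le C_R'(C/R)^n,$$
with $C$ independent of $R$. Hence $\|\chi U_n\|_{L^2}^{1/n}\to0$.

With $N=\dim O$, the inequality $\|g\|_\infty^2\le C\|g\|_{L^2}\|g\|_{H^{2N}}$ and (G) now give $\|U_n\|_{C(X)}^{1/n}\to0$.

**Step 2: an interpolation inequality.** Suppose $|\partial^\beta g|\le BC^{|\beta|}(|\beta|!)^s$ on $X$ for all $\beta$. We claim that for each $j$ there is $C_1$, independent of $g$ and $B$, such that
$$\|g\|_{C^j(X)}\le C_1D^{C_1}\big(\|g\|_{C(X)}+Be^{-D}\big)\quad\text{for all integers }D\ge1. \tag{9}$$

Let $\delta=c_0D^{-s}$ with $c_0$ small. In each coordinate direction, every point of $X$ is an endpoint of a segment of length $\delta$ in $X$. On that segment, $g$ differs from its Taylor polynomial of degree $D$ at the point by at most
$$B\big(C\delta(D+1)^s\big)^{D+1}\le Be^{-D}.$$
Markov's inequality bounds the derivative of this polynomial by $2D^2/\delta$ times its supremum on the segment. This proves (9) for $j=1$.

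Derivatives of $g$ satisfy bounds of the same form as $g$, with different constants. Iteration gives (9) for all $j$.

**Step 3: $U$ is a polynomial in $z$ on $X$.** Let $j$ be at least the order of (8), and put
$$\mu(r)=\max_{|z|=r}\|U(z)\|_{C(X)}.$$
Cauchy's estimate gives $\|U_n\|_{C(X)}\,r^n\le\mu(re^\eta)e^{-n\eta}$ for $0<\eta\le1$.

For $r\ge2$, apply (9) to $U_n$ with $B=C^{n+1}$ and $D=\lceil(n+1)\log(2Cr)\rceil$. Then $Be^{-D}r^n\le2^{-n}$. Summing over $n$ gives
$$\sum_n\|U_n\|_{C^j(X)}\,r^n\le C_2\big(\eta^{-1}\log r\big)^{C_2}\big(\mu(re^\eta)+1\big). \tag{10}$$
In particular, $U$ is entire with values in $C^j(X)$, and (8) holds for all $z\in\mathbb C$.

Suppose $U$ is not a polynomial. Then $\mu(r)$ grows faster than every power of $r$. By Borel's argument, there are arbitrarily large $r$ with
$$\mu(re^\eta)\le2\mu(r),\qquad \eta=(\log\mu(r))^{-2}.$$
Indeed, otherwise the iteration $r\mapsto re^\eta$ would double $\mu$ at each step while the values of $\eta$ had a finite sum. Then $\mu$ would be unbounded on a bounded interval.

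Along these radii, (10) gives $\|U(z)\|_{C^j(X)}\le\mu(r)^{1+o(1)}$ for $|z|=r$. Since $\mathcal R$ has degree at most $m-1$, equation (8) yields
$$\|\mathcal A(U(z)^m)\|_{C(X)}\le\mu(r)^{m-1+o(1)}. \tag{11}$$

In case (R), choose $z$ attaining the maximum. The left side of (11) is then $\mu(r)^m$, a contradiction.

In case (C), choose $z,t_0,x_0$ with $|z|=r$ and $|U(z;t_0,x_0)|=\mu(r)$. On the torus, the oscillation of a function $g$ is at most $C\|\mathcal Ag\|_\infty$. For $\Delta$, this holds because the Green function is integrable. So (11) gives
$$\left(\frac{U(z;t_0,x)}{U(z;t_0,x_0)}\right)^m=1+o(1)\quad\text{uniformly in }x.$$
By connectedness of the torus, the ratio itself is $1+o(1)$. The spatial mean of $U(z;t_0,\cdot)$ therefore has modulus $(1+o(1))\mu(r)$. But this mean is affine in $z$, and hence is $O(r)$. This is again a contradiction.

**Step 4: the degree.** Suppose $U$ has degree $n\ge2$ on $X$. The right side of (8) has degree at most $(m-1)n+1<mn$. Hence $\mathcal A(U_n^m)=0$.

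In case (R), this gives $U_n=0$. In case (C), $U_n^m$ is independent of $x$, and by continuity so is $U_n$. Since $U_n$ has mean zero, it vanishes. Both conclusions contradict the choice of $n$. So $U=U_0+zU_1$ on every $X$, and hence on $O$.

For additive noise, the right side of (8) now has degree at most $m-1$. Hence $\mathcal A(U_1^m)=0$, which gives the assertion about $u_1(h)$. ∎

## 6. Proof of Corollary 3

Each equation has the form (2). The reaction–diffusion equation is in case (R). The others are in case (C), as integration over the torus shows. We verify (G), and then exclude the first alternative of Theorem 2.

**Condition (G) for the parabolic equations.** We use the parameter trick of Masuda and Angenent. Write the transformed equation as $\partial_tU=\mathcal F(t,x,z,U,\nabla U,\dots)$, of order $2a$. Choose $T$ so that the solution $\bar U$ at $z=0$ is smooth on $[0,2T]$.

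The function $V(t,x)=U(\lambda t,x+ty)$ has the same initial datum as $U$, and it solves
$$\partial_tV=\lambda\mathcal F(\lambda t,x+ty,z,V,\nabla V,\dots)+y\cdot\nabla V.$$
In $L^2_tH^{\sigma+a}\cap H^1_tH^{\sigma-a}$, with $\sigma$ large, this initial value problem is analytic in $(V,z,\lambda,y)$. Its linearization at $(\bar U,0,1,0)$ is invertible by linear parabolic theory. This includes the random-viscosity equation, whose viscosity at $z=0$ is $\mu_0$.

By the analytic implicit function theorem, $V$ is analytic in $(z,\lambda,y)$. Evaluating at a point with $t>0$ shows that $U$ is jointly analytic in $(z,t,x)$ near $\{0\}\times(0,T)\times\mathbb T^d$. Cauchy's estimates give (G) with $s=1$.

**Condition (G) for KdV.** For a series $G=\sum_n G_n(x)z^n$, use the algebra norms
$$\|G\|_\sigma=\sum_{n,k}e^{\sigma|k|}|\hat G_n(k)|.$$
The Airy group is strongly continuous and isometric in these norms. Also, $\|\partial_xG\|_{\sigma'}\le(\sigma-\sigma')^{-1}\|G\|_\sigma$ for $\sigma'<\sigma$.

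After conjugation by the Airy group, the equation is therefore locally Lipschitz on this scale, with constant $C/(\sigma-\sigma')$. The abstract Cauchy–Kovalevskaya theorem of Nirenberg and Nishida gives a short-time solution bounded in some $\|\cdot\|_\sigma$ with $\sigma>0$. So $U$ is bounded and holomorphic for $|z|<1$ and $|\operatorname{Im}x|<\sigma$.

Repeated use of the equation writes a space-time derivative of order $j\ge1$ as a sum of at most $(Cj)^{Cj}$ products. Each product has at most $j+1$ factors. The factors are spatial derivatives of $U$ or derivatives of the force, of total order at most $3j$. Cauchy's estimates bound the sum by $(C'j)^{C'j}$. Cauchy's estimate in $z$ then gives (G).

**Excluding the first alternative.** For the five additive equations, the first alternative forces $U_1=0$. In case (C) this uses that $U_1$ has mean zero. The equation at order $z$ then gives $\varphi=0$, and $g=0$ on $(0,T)\times\mathbb T^d$. Since $g$ is analytic, this contradicts $(\varphi,g)\ne0$.

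For random viscosity, take a positive analytic test function $h=h(t)$, such as $e^{-t^2}$. If $U=U_0+zU_1$, the equation at order $z^2$ is
$$U_1\partial_xU_1=h\,\partial_x^2U_1.$$
Multiplying by the real function $U_1$ and integrating over the circle gives $\partial_xU_1=0$. Since $U_1$ has mean zero, it vanishes. The equation at order $z$ then gives $\partial_x^2U_0=0$. So the initial datum is constant, contrary to assumption.

The second alternative therefore holds in every case. It gives wildness, and $\sigma_n^2\ge c^nn!$ for infinitely many $n$. ∎

## 7. Scope

**The restriction $r>1$ is necessary in the moment consequence of Theorem 2.** The following example adapts the $L^1$ solutions of Wick logistic equations found by Lindstrøm, Øksendal and Ubøe. The equation $u_t=\xi\diamond u-u^{\diamond2}$ with $u(0)=1$ has
$$Su(z)=\frac{e^{zt}}{1+\int_0^te^{zs}ds}.$$
For $0<t<1$ and small $z$, the geometric series writes this as $\int e^{za}\,\mu_t(da)$ for a finite signed measure $\mu_t$. So $u(t)=\int e^{a\xi-a^2/2}\mu_t(da)$ is a non-Gaussian solution in $L^1$.

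**What is not proved.** Theorem 1 is proved on the torus only. I have not removed the logarithm from its growth rate. For $d\ge3$, I have not classified noises whose frequencies all lie on one sphere. Theorem 2 requires a Gevrey direction.

**Relation to renormalization.** The results concern Wick products of the full solution. They do not apply to renormalization by counterterms in the sense of Da Prato–Debussche or Hairer, which produces genuine random distributions.
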